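\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}

\title{Singular sets of separately holomorphic mappings\\ into arbitrary complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a separately holomorphic mapping from an open subset of $\C^n$ into an arbitrary complex space is holomorphic outside a countable union of submanifolds of codimension at least two. For $n=2$ the possible singular sets are exactly the closed countable sets. A mapping which is holomorphic in each pair of variables is always holomorphic. We characterize the targets for which Hartogs' theorem on separate holomorphy holds, and we construct a compact threefold without rational curves for which it fails.
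\end{abstract}

\noindent{\bf Classification AMS 2020:} Primary 32H02, 32D15; Secondary 32D20, 32J17

\section{Introduction}

Let $\Omega\subset\C^n$ be open and let $Z$ be a complex space.\footnote{Complex spaces are taken to be reduced, Hausdorff and second countable.} A mapping $f:\Omega\to Z$ is {\it separately holomorphic}, written $f\in\Oc_s(\Omega,Z)$, if it is holomorphic in each variable when the others are fixed. Its {\it singular set} $S(f)$ consists of the points having no neighborhood on which $f$ is holomorphic. This set is closed in $\Omega$.

Hartogs' theorem \cite{ha} says that $S(f)=\varnothing$ when $Z=\C$. This is no longer true for $Z=\PP^1$, as is shown by
\begin{equation}\label{eq_example}
f_0(z,w):=[(z+w)^2:(z-w)^2],\qquad f_0(0,0):=[1:1].
\end{equation}
We are thus led to the following PROBLEM:

\medskip
{\it How large can $S(f)$ be when nothing is assumed about $Z$? Under which conditions on $f$, or on $Z$, is it empty?}
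\medskip

Let us summarize the earlier work.\footnote{See \cite{jp,ng} for the history of separate holomorphy.}

Shiffman \cite{sh1} proved that $S(f)=\varnothing$ if $Z$ has the {\it Hartogs extension property}, that is, if holomorphic mappings from a Hartogs figure into $Z$ extend to the bidisc; see also \cite{hk}. The cross theorems for mappings in \cite{az,ng} are proved under the same hypothesis.

\smallskip

Compact K\"ahler targets are well understood. Separately holomorphic mappings into them are meromorphic \cite{sh2}, and those without rational curves have the Hartogs extension property \cite{iv1}. In view of (\ref{eq_example}), a compact K\"ahler manifold satisfies Hartogs' theorem if and only if it contains no rational curve. For $Z=\PP^m$, Gauthier and Zeron \cite{gz} showed that holomorphy in each {\it pair} of variables implies holomorphy.

\smallskip

General targets were studied by Ivashkovich \cite[\S 2.5]{iv2}, in the setting of meromorphic mappings. The results known to us in this generality yield pluripolar exceptional sets. Pluripolarity is also the right notion for separately real analytic functions, whose singular sets were characterized by Saint Raymond, Siciak and B{\l}ocki \cite{sr,si,bl}.

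\smallskip

In this article we show that the singular set of a separately holomorphic mapping is always much smaller than a general pluripolar set, and in two variables we find all the sets which occur. We also extend the theorem of Gauthier and Zeron to every target. The proof combines the cross theorem with a study of the small holomorphic discs obtained by restricting $f$ to coordinate lines. {\it It uses neither a metric on $Z$ nor any extension property of $Z$.}

\section{Preliminaries and the main result}

Throughout, $E$ is the open unit disc, $\|\cdot\|$ is the maximum norm, $e_1,\ldots,e_n$ is the standard basis of $\C^n$, and $\pi_j:\C^n\to\C^{n-1}$ omits the $j$-th coordinate. A disc or polydisc is {\it rational} if its center and radii are rational. Finite sets are regarded as countable.

\subsection{Charts and $\sigma$-thin sets}

A {\it chart} of $Z$ is an open set $W\subset Z$ which is identified with a closed analytic subset of some polydisc $E^N$. We fix a countable covering of $Z$ by charts, and all charts below are taken from it.

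\begin{definition}
A subset of $\C^n$ is {\rm $\sigma$-thin of codimension $k$} if it is contained in a countable union of locally closed complex submanifolds of codimension at least $k$.
\end{definition}

Every analytic subset of an open set is a countable union of connected submanifolds. Hence we may equally well use such analytic sets in this definition.

\subsection{Pluripolar sets}

For a subset $A$ of a polydisc $U$, let $\omega(\cdot,A,U)$ be the upper semicontinuous regularization of
$$\sup\{u:\ u \text{ is plurisubharmonic on } U,\ u\le1,\ u|_A\le0\}.$$
A nonempty set $A$ is {\it locally pluriregular} if $\omega(a,A\cap U,U)=0$ for every $a\in A$ and every polydisc $U\ni a$. We use the following standard facts (see \cite{bt,jp,kl}).
\begin{itemize}
\item[(P1)] Countable unions of pluripolar sets are pluripolar. Polar subsets of $\C$ have zero length.
\item[(P2)] A non-pluripolar set becomes locally pluriregular after the removal of a pluripolar subset. If $A\subset U$ is locally pluriregular, then $\omega(\cdot,A,U)$ vanishes on $A$ and is less than $1$ on $U$.
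\item[(P3)] If $\Sigma\subset\C^m\times\C$ is pluripolar, then the fiber $\{t:(x,t)\in\Sigma\}$ is polar for all $x$ outside a pluripolar subset of $\C^m$.
\end{itemize}
To see (P3), use Josefson's theorem to find a plurisubharmonic function $u\not\equiv-\infty$ on $\C^{m+1}$ which equals $-\infty$ on $\Sigma$. Choose $c$ with $u(\cdot,c)\not\equiv-\infty$. The fiber over $x$ is polar whenever $u(x,c)>-\infty$.

\subsection{Statement of the main result}

A {\it coordinate plane} is a two-dimensional affine subspace of $\C^n$ obtained by fixing $n-2$ coordinates.

\begin{maintheorem}
Let $\Omega\subset\C^n$ be open, $n\ge2$.
\begin{itemize}
\item[1)] For every complex space $Z$ and every $f\in\Oc_s(\Omega,Z)$, the set $S(f)$ is $\sigma$-thin of codimension $2$.
\item[2)] For every such $f$, the set $S(f)$ is the closure in $\Omega$ of $\bigcup_\Pi S(f|_{\Omega\cap\Pi})$, where $\Pi$ runs over the coordinate planes. In particular, if $f$ is holomorphic in each pair of variables, then $f$ is holomorphic.
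\item[3)] If $n=2$ and $S\subset\Omega$ is relatively closed and countable, then there are a complex manifold $Z$ and $f\in\Oc_s(\Omega,Z)$ with $S(f)=S$.
\end{itemize}
\end{maintheorem}

For $n=2$, Parts 1) and 3) say that {\it the singular sets of separately holomorphic mappings are precisely the relatively closed countable sets.} Adding variables on which $f$ does not depend, we see that the codimension in Part 1) is optimal for every $n$ and that $S(f)$ need not be analytic. We do not characterize the singular sets for $n\ge3$. The question of which targets satisfy Hartogs' theorem is treated in Section \ref{section_applications}.

\section{Auxiliary results}

We start with some forms of the identity principle.

\begin{lemma}\label{lem_identity}
\begin{itemize}
\item[(a)] Two holomorphic mappings from a domain in $\C$ into $Z$ which agree on an uncountable set are equal.
\item[(b)] Two separately holomorphic mappings from a domain $D\subset\C^n$ into $Z$ which agree on a nonempty open set are equal.
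\item[(c)] Let $W\subset E^N$ be a chart and let $F:D\to\C^N$ be holomorphic on a domain $D$, with $\|F\|\le1$. If $F^{-1}(W)$ is not contained in a proper analytic subset of $D$, then $F(D)\subset W$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the usual identity principle. When $D$ is a polydisc, (b) follows by applying (a) to one variable at a time. For general $D$ this shows that the interior of the coincidence set is closed in $D$, which proves (b). In (c), the maximum principle gives $F(D)\subset E^N$. So $F^{-1}(W)$ is analytic in $D$, and therefore equals $D$.
\end{proof}

The classical cross theorem will be needed only for bounded scalar functions (see \cite{az} and \cite[Chapter 5]{jp}).

\begin{theorem}\label{thm_cross}
Let $U\subset\C^m$ be a polydisc and $V\subset\C$ a disc, and let $A\subset U$, $B\subset V$ be locally pluriregular. Let $g$ be a function on $X:=(A\times V)\cup(U\times B)$ with $|g|\le1$, such that $g(a,\cdot)$ and $g(\cdot,b)$ are holomorphic for all $a\in A$, $b\in B$. Then $g$ extends to a holomorphic function of modulus at most $1$ on
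$$\widehat X:=\{(z,w)\in U\times V:\ \omega(z,A,U)+\omega(w,B,V)<1\}.$$
\end{theorem}

It gives a first estimate of the singular set, of the same nature as those in \cite[\S 2.5]{iv2}.

\begin{proposition}\label{prop_pluripolar}
Let $n\ge2$ and $f\in\Oc_s(\Omega,Z)$. Then $\pi_j(S(f))$ is pluripolar for every $j$. In particular, $S(f)$ is pluripolar.
\end{proposition}

\begin{proof}
We argue by induction on $n$, noting that singular sets are empty in one variable. Take $j=n$ and write points as $(z,w)\in\C^{n-1}\times\C$. Suppose that $\pi_n(S(f))$ is not pluripolar.

Each $(a,b)\in S(f)$ lies in a rational polydisc $D\times V\subset\Omega$ such that $f(\{a\}\times V)$ is contained in a chart. By (P1) and (P2), there are a polydisc $D\times V\subset\Omega$, a chart $W\subset E^N$ and a non-pluripolar, locally pluriregular set $A_0\subset D$ such that
\begin{equation}\label{eq_A0}
f(\{a\}\times V)\subset W\quad\text{and}\quad(\{a\}\times V)\cap S(f)\ne\varnothing,\qquad a\in A_0.
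\end{equation}

Let $w\in V$. By the induction hypothesis, the singular set of $f(\cdot,w)|_D$ is pluripolar, so it does not contain $A_0$. Hence there is a rational polydisc $U\subset D$ meeting $A_0$ on which $f(\cdot,w)$ is holomorphic with values in $W$. By (P1) and (P2) again, one and the same $U$ serves for all $w$ in a non-polar, locally pluriregular set $B\subset V$. Put $A:=A_0\cap U$. Theorem \ref{thm_cross}, applied to the components of $f|_X$, gives a holomorphic mapping $F:\widehat X\to\C^N$ with $\|F\|\le1$ and $F=f$ on $X$.

Fix $a\in A$ and, by (\ref{eq_A0}), a point $b\in V$ with $(a,b)\in S(f)$. Choose a disc $V_1\Subset V$ containing $b$ such that $B\cap V_1$ is non-polar. We have $\sup_{V_1}\omega(\cdot,B,V)<1$ and $\omega(a,A,U)=0$. So there is a polydisc $U_1\ni a$ with $U_1\times V_1\subset\widehat X$. Since $F=f$ on $U_1\times(B\cap V_1)$, Lemma \ref{lem_identity}(c) shows that $F(U_1\times V_1)\subset W$. By Lemma \ref{lem_identity}(a), $F(z,\cdot)=f(z,\cdot)$ on $V_1$ for every $z\in U_1$. Thus $f$ is holomorphic near $(a,b)$, a contradiction.
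\end{proof}

The last lemma of this section is used only for Part 3) of the Main Theorem.

\begin{lemma}\label{lem_growth}
Let $G\subset\C$ be a domain and let $\varphi:G\to(0,\infty)$ be continuous. Then there is a holomorphic mapping $a:G\to\C^{12}$ with $\|a\|\ge\varphi$.
\end{lemma}

\begin{proof}
Let $h=(h_1,h_2,h_3):G\to\C^3$ be a proper holomorphic mapping \cite{na}. Put
$$\mu(s):=\sup\big(\{0\}\cup\{\varphi(z):\|h(z)\|\le s\}\big),\qquad s\ge0.$$
This function is finite and nondecreasing. Divide the squares $[k,k+1]+i[l,l+1]$, $k,l\in\Z$, into four classes according to the parities of $k$ and $l$, and let $Q_\nu$ be the union of the $\nu$-th class. The squares in one class are pairwise disjoint. The complement of $Q_\nu$ in the Riemann sphere is connected, and it is locally connected at infinity. By Arakelyan's theorem \cite{ga}, every locally constant function on $Q_\nu$ is a uniform limit of entire functions. Hence there is an entire function $\psi_\nu$ with $|\psi_\nu(t)|\ge\mu(|t|)$ on $Q_\nu$.

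Let $a$ have the components $\psi_\nu\circ h_j$. Given $z$, choose $j$ with $|h_j(z)|=\|h(z)\|$ and $\nu$ with $h_j(z)\in Q_\nu$. Then $|\psi_\nu(h_j(z))|\ge\mu(\|h(z)\|)\ge\varphi(z)$.
\end{proof}

\section{Holomorphic discs through singular points}

In this section we fix $f\in\Oc_s(\Omega,Z)$ and write $S:=S(f)$.

\begin{definition}
A point $p\in S$ is {\rm encircled in direction $j$} if there are arbitrarily small $r>0$ for which the circle $\{p+te_j:|t|=r\}$ does not meet $S$. The set of these points is denoted by $S_j$.
\end{definition}

By (P1), a point $p\in S$ belongs to $S_j$ as soon as $S$ meets the line $p+\C e_j$ in a polar set. The next result is what allows us to pass from pluripolar sets to analytic ones. The use of Laurent coefficients in its proof goes back to Levi \cite{le}.

\begin{proposition}\label{prop_discs}
The set $\pi_j(S_j)$ is $\sigma$-thin of codimension $1$ in $\C^{n-1}$.
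\end{proposition}

\begin{proof}
Take $j=n$. Consider all quadruples $(U,V',V,W)$, where $U\subset\C^{n-1}$ is a rational polydisc, $V'\Subset V$ are concentric rational discs and $W\subset E^N$ is a chart, such that
$$U\times\overline V\subset\Omega,\qquad \big(U\times(\overline V\setminus V')\big)\cap S=\varnothing,\qquad f\big(U\times(\overline V\setminus V')\big)\subset W.$$
There are countably many of them. To each one we attach the set
$$P:=\{z\in U:\ f(\{z\}\times\overline V)\subset W\ \text{ and }\ (\{z\}\times V)\cap S\ne\varnothing\}.$$

These sets cover $\pi_n(S_n)$. Indeed, let $(a,b)\in S_n$ and let $W$ be a chart containing $f(a,b)$. There is a small closed disc centered at $(a,b)$ in the line $\{a\}\times\C$ which is mapped into $W$ and whose boundary misses $S$. Near this boundary circle, $f$ is holomorphic with values in $W$. Perturbing the center and the radius slightly and taking $U\ni a$ small, we obtain a quadruple with $a\in P$.

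It remains to show that each $P$ lies in a proper analytic subset of $U$. Suppose not. Let $w_0$ be the center of $V$ and write
$$f(z,w)=\sum_{k\in\Z}c_k(z)(w-w_0)^k,\qquad (z,w)\in U\times(V\setminus\overline{V'}),$$
with holomorphic coefficients $c_k:U\to\C^N$. For $z\in P$, the mapping $f(z,\cdot)$ is holomorphic from all of $V$ into $\C^N$. So for $k<0$ the coefficient $c_k$ vanishes on $P$, and hence on $U$. The series therefore defines a holomorphic mapping $F:U\times V\to\C^N$, and $\|F\|\le1$ by the maximum principle. By Lemma \ref{lem_identity}(c), $F$ takes its values in $W$. By Lemma \ref{lem_identity}(b), $F=f$ on $U\times V$. Then $U\times V$ does not meet $S$, so $P=\varnothing$. This is a contradiction.
\end{proof}

In more than two variables $S$ may contain whole lines, and then not every singular point is encircled in every direction. Such lines will be controlled as follows.

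\begin{lemma}\label{lem_lines}
Let $T\subset\C^n$ be $\sigma$-thin of codimension $2$. Then the union of the lines parallel to $e_j$ which meet $T$ in an uncountable set is $\sigma$-thin of codimension $2$.
\end{lemma}

\begin{proof}
Take $j=n$. Cover $T$ by countably many sets $A$, each analytic of codimension at least $2$ in some polydisc $U\times V$. If $\{z\}\times\C$ meets $T$ in an uncountable set, then it meets one of the sets $A$ in an uncountable set, and so $\{z\}\times V\subset A$. The set
$$A':=\bigcap_{w\in V}\{z\in U:(z,w)\in A\}$$
is analytic in $U$. Its codimension is at least $2$, because $A'\times V\subset A$. The lines in question are contained in the countably many sets $A'\times\C$.
\end{proof}

We also need a removability statement. It is a local variant of an argument of Ivashkovich \cite[Lemma 2.2.2]{iv2}.

\begin{lemma}\label{lem_slice}
Let $n\ge3$, $p\in\Omega$ and $H:=\{z\in\C^n:z_j=p_j\}$. Suppose that, near $p$, the restriction $f|_H$ is holomorphic and $S\cap H$ is contained in an analytic set $A\subset H$ of dimension at most $n-3$. Then $p\notin S$.
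\end{lemma}

\begin{proof}
We may assume that $p=0$ and $j=n$. Let $W\subset E^N$ be a chart containing $f(0)$. Choose linear coordinates $(x,y)\in\C^{n-3}\times\C^2$ on $H$ such that, near $0$, the set $A\cap\{x=0\}$ is contained in $\{0\}$. Then there are balls $B'\Subset B\subset\C^2$ centered at $0$ and a polydisc $0\in Q\subset\C^{n-3}$ such that
$$f(\overline Q\times\overline B\times\{0\})\subset W,\qquad \big(\overline Q\times(\overline B\setminus B')\times\{0\}\big)\cap S=\varnothing.$$
For a small disc $V\ni0$ we have $D:=Q\times B\times V\subset\Omega$, and $f$ is holomorphic on $Q\times(B\setminus\overline{B'})\times V$ with values in $W$. By the Hartogs extension theorem, this restriction extends to a holomorphic mapping $F:D\to\C^N$ with $\|F\|\le1$. Lemma \ref{lem_identity}(c) gives $F(D)\subset W$. Both $F$ and $f$ are separately holomorphic in the original coordinates, so $F=f$ on $D$ by Lemma \ref{lem_identity}(b).
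\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Part 1).} Put $S:=S(f)$. For $I\subsetneq\{1,\ldots,n\}$ and $p\in\C^n$, write $p_I:=(p_i)_{i\in I}\in\C^I$. When $I=\varnothing$, the space $\C^I$ is a point, and we agree that its only pluripolar subset is the empty set. Part 1) is the case $I=\varnothing$ of the following

\smallskip
\noindent{\bf Assertion.} {\it For every $I\subsetneq\{1,\ldots,n\}$ there is a pluripolar set $\Sigma_I\subset\C^I$ such that $T_I:=\{p\in S:\ p_I\notin\Sigma_I\}$ is $\sigma$-thin of codimension $2$.}
\smallskip

We use descending induction on the cardinality $|I|$. If $|I|=n-1$, Proposition \ref{prop_pluripolar} allows us to take for $\Sigma_I$ the projection of $S$, and then $T_I=\varnothing$.

Let $|I|\le n-2$. For each $j\notin I$ define two sets:
\begin{itemize}
\item $\Sigma'_j$ is the set of $x\in\C^I$ over which the fiber of $\Sigma_{I\cup\{j\}}$ is not polar. It is pluripolar by (P3).
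\item $L_j$ is the union of the lines parallel to $e_j$ which meet $T_{I\cup\{j\}}$ in an uncountable set. It is $\sigma$-thin of codimension $2$ by Lemma \ref{lem_lines}.
\end{itemize}
Consider
$$R:=\{p\in S:\ p_I\notin\Sigma'_j\ \text{ and }\ p\notin L_j\ \text{ for all } j\notin I\}.$$
Let $p\in R$ and $j\notin I$. If $q\in S\cap(p+\C e_j)$, then $q_I=p_I$. So either $q_j$ belongs to the fiber of $\Sigma_{I\cup\{j\}}$ over $p_I$, which is polar, or $q$ is one of the countably many points of $T_{I\cup\{j\}}$ on this line. Hence $S\cap(p+\C e_j)$ is polar. This shows that $R\subset S_j$ for all $j\notin I$.

By Proposition \ref{prop_discs}, $R$ is covered by countably many sets of the form $\bigcap_{j\notin I}\pi_j^{-1}(H_j)$, where each $H_j$ is a connected submanifold of $\C^{n-1}$ of positive codimension. Write each of these sets as a countable union of connected submanifolds $M$.

Suppose that such an $M$ has codimension $1$. Then for every $j\notin I$ it is open in $\pi_j^{-1}(H_j)$, so $e_j$ is tangent to $M$ at every point. This is impossible if $I=\varnothing$. If $I\ne\varnothing$, the projection $M\to\C^I$ has constant rank
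$$(n-1)-(n-|I|)=|I|-1,$$
so its image is pluripolar. Let $\Sigma_I$ be the union of all these images and of the sets $\Sigma'_j$. Then $T_I$ is covered by the sets $L_j$ and by those $M$ which have codimension at least $2$. The Assertion follows. \hfill$\square$

\medskip

\noindent{\bf Proof of Part 2).} The closure in the statement is clearly contained in $S(f)$. After removing it from $\Omega$, we may assume that $f$ is holomorphic on every coordinate plane, and we must show that $S:=S(f)$ is empty. This is trivial for $n=2$. Let $n\ge3$. By induction on $n$, the mapping $f$ is holomorphic on every hyperplane $\{z_j=\text{const}\}$.

Suppose that $S\ne\varnothing$. By Part 1), $S$ is covered by countably many compact subsets of submanifolds of dimension at most $n-2$. By Baire's theorem there is a point $p\in S$ near which $S$ is contained in one such submanifold $M$. If $\dim M=n-2$, choose $j$ such that $dz_j$ does not vanish on $T_pM$. Otherwise choose any $j$. In both cases $M\cap\{z_j=p_j\}$ has dimension at most $n-3$ near $p$. Lemma \ref{lem_slice} gives $p\notin S$, a contradiction. \hfill$\square$

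\medskip

\noindent{\bf Proof of Part 3).} We may assume that $S\ne\varnothing$. Put $\Omega_0:=\Omega\setminus S$. The construction has three steps.

\smallskip
\noindent{\bf Step 1.} {\it There is a finite or infinite sequence of open discs $D_k\Subset\Omega$, each lying in a horizontal or vertical line, with centers $c_k\in S$ and radii $r_k<1/k$, and there are polynomials $u_k$ on these lines, such that:
\begin{itemize}
\item[(i)] $\partial D_k\cap S=\varnothing$, and $\overline{D}_k\cap\overline{D}_l\subset\{c_k\}$ for $l<k$;
\item[(ii)] every point of $S$ lies on exactly one horizontal and one vertical disc;
\item[(iii)] $|u_k|<1$ on $S\cap D_k$, $|u_k|>3$ on $\partial D_k$, and $u_k=u_l$ on $D_k\cap D_l$.
\end{itemize}}

Enumerate the pairs $(p,j)\in S\times\{1,2\}$. At stage $k$, take the first pair $(p,j)$ such that $p$ lies on no earlier disc of direction $j$, and put $c_k:=p$. By (i), $p$ is not in the closure of any such disc. Each earlier closed disc of the other direction meets the line $p+\C e_j$ in at most one point. Since $S$ is countable, we can choose a small disc $D_k$ centered at $p$ in this line which satisfies (i). The resulting sequence satisfies (ii).

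Put $\alpha_k:=u_l(c_k)$ if $c_k$ lies on an earlier disc $D_l$, which is then unique, and put $\alpha_k:=0$ otherwise. Thus $|\alpha_k|<1$. Let $\zeta$ be the coordinate on the line of $D_k$, centered at $c_k$. The set $S\cap D_k$ is compact, so $u_k:=\alpha_k+4(\zeta/r_k)^m$ satisfies (iii) for large $m$.

\smallskip
\noindent{\bf Step 2.} {\it There are pairwise disjoint open sets $V_k$ with $D_k\setminus S\subset V_k\subset\Omega_0$, and a holomorphic mapping $g:V:=\bigcup_kV_k\to\C^{13}$, such that $g=(u_k,0)$ on $D_k\setminus S$ and the set $K:=\{x\in V:\|g(x)\|\le2\}$ is closed in $\Omega_0$.}
\smallskip

The sets $\overline D_k\setminus S$ are closed in $\Omega_0$ and pairwise disjoint. They form a locally finite family in $\Omega_0$, because $\overline D_k$ is within distance $1/k$ of $S$. Hence they have open neighborhoods $N_k\subset\Omega_0$ which are again pairwise disjoint and locally finite in $\Omega_0$.

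Fix $k$, and use coordinates $(\zeta,\eta)$ centered at $c_k$ in which $D_k=\{|\zeta|<r_k,\ \eta=0\}$. Write $S\cap D_k=P\times\{0\}$. The set $P$ is compact and countable, so $G:=\C\setminus P$ is a domain. For $\zeta\in G$ with $|\zeta|\le r_k$, let $\varepsilon(\zeta)$ be half the distance from $(\zeta,0)$ to $\C^2\setminus N_k$. Extend $\varepsilon$ to a positive continuous function on $G$. Lemma \ref{lem_growth} gives a holomorphic $a:G\to\C^{12}$ with $\|a\|\ge3/\varepsilon$. Define
$$V_k:=\{(\zeta,\eta):\ \zeta\in G,\ |\zeta|<r_k,\ |\eta|<\varepsilon(\zeta)\}\subset N_k,\qquad g(\zeta,\eta):=\big(u_k(\zeta),\,\eta\, a(\zeta)\big).$$
Note that $\varepsilon(\zeta)\to0$ as $\zeta$ approaches $P$. So a boundary point of $V_k$ which lies in $\Omega_0$ has $\zeta\in G$, and it satisfies $|\zeta|=r_k$ or $|\eta|=\varepsilon(\zeta)$. The formula for $g$ is continuous at such a point and has norm at least $3$ there. Hence $K\cap V_k$ is closed in $\Omega_0$. By local finiteness, so is $K$.

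\smallskip
\noindent{\bf Step 3.} {\it Construction of $Z$ and $f$.}
\smallskip

Let $Z_0:=\Omega_0\times E^{13}$ and $Z_1:=\Omega\times E^{13}$. The mapping $\Phi(x,t):=(x,g(x)+t)$ is a biholomorphism of the open set
$$O:=\{(x,t)\in V\times E^{13}:\ g(x)+t\in E^{13}\}\subset Z_0$$
onto an open subset of $Z_1$. Let $Z$ be obtained by gluing $Z_0$ to $Z_1$ by means of $\Phi$.

The graph of $\Phi$ is closed in $Z_0\times Z_1$. Indeed, suppose that $(x_\nu,t_\nu)\in O$ tends to $(x,t)\in Z_0$ and that $\Phi(x_\nu,t_\nu)$ tends to $(x,s)\in Z_1$. Then $x_\nu\in K$, so $x\in K\subset V$ by Step 2. Hence $g(x)+t=s\in E^{13}$ and $(x,t)\in O$. It follows that $Z$ is Hausdorff, so it is a complex manifold.

Define $f:\Omega\to Z$ by
$$f(x):=\begin{cases}(x,0)\in Z_0,& x\in\Omega_0,\\ \big(x,(u_k(x),0)\big)\in Z_1,& x\in S\cap D_k.\end{cases}$$
By (ii) and (iii), $f$ is well defined. It is holomorphic on $\Omega_0$. Let $p\in S\cap D_k$. For all $x\in D_k$ near $p$ we have $|u_k(x)|<1$, and so $f(x)=(x,(u_k(x),0))\in Z_1$, whether or not $x\in S$. Thus $f|_{D_k}$ is holomorphic near $p$. By (ii), $f$ is separately holomorphic.

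Finally, suppose that $f$ is continuous at some $p\in S$. Then $f(B)\subset Z_1$ for a small ball $B$ about $p$, which forces $B\setminus S\subset V$. The set $B\setminus S$ is connected, so it lies in a single $V_k$. But by (ii) it meets two of these sets. This contradiction shows that $S(f)=S$. \hfill$\square$

\section{Applications}\label{section_applications}

Our first application describes the targets for which Hartogs' theorem holds.

\begin{theorem}\label{thm_targets}
For a complex space $Z$ the following are equivalent:
\begin{itemize}
\item[(a)] every separately holomorphic mapping from an open subset of any $\C^n$ into $Z$ is holomorphic;
\item[(b)] every separately holomorphic mapping $E^2\to Z$ is holomorphic;
\item[(c)] if $g:E^2\setminus\{0\}\to Z$ is holomorphic and $g(\cdot,0)$ extends holomorphically to $E$, then $g$ extends holomorphically to $E^2$.
\end{itemize}
\end{theorem}

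\begin{proof}
Clearly (a) implies (b). Assume (b), and let $g$ be as in (c). The mapping $\Psi(s,t):=((s+t)/2,st)$ of $E^2$ into itself is open, vanishes only at $0$, and sends both axes into the first axis. Hence $g\circ\Psi$ extends to a separately holomorphic mapping on $E^2$, which is continuous by (b). Since $\Psi$ is open, $g$ has a limit at $0$. Riemann's extension theorem, applied in a chart, gives (c).

Assume (c). By Part 2) of the Main Theorem, it is enough to prove (a) for $n=2$. If $S(f)$ is nonempty, then it has an isolated point $p$, because it is closed and countable. By (c), the restriction of $f$ to a small punctured bidisc about $p$ extends holomorphically across $p$. Restricting to a coordinate line, we see that the extension has the value $f(p)$ at $p$. So $p\notin S(f)$, a contradiction.
\end{proof}

In particular, the Hartogs extension property in Shiffman's theorem can be replaced by extension across a single point of $\C^2$.

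\smallskip

Next we show that both facts about compact K\"ahler targets recalled in the Introduction fail without the K\"ahler hypothesis. Non-extendable mappings of a punctured ball which extend along curves occur in \cite[\S 1]{iv2}, where an earlier example of Hirschowitz is also discussed. The new point in Theorem \ref{thm_threefold} below is the absence of rational curves.

We use the toric description of parabolic Inoue surfaces \cite{in,od}. Let $\widetilde Y$ be the smooth surface containing $(\C^*)^2\ni(z,w)$ which is covered by $U_\infty:=\C^*\times\C$ and by copies $U_k$ of $\C^2$, $k\in\Z$, with coordinates
$$x_k=z^{k+1}/w,\qquad y_k=w/z^k.$$
The function $z=x_ky_k$ is holomorphic on $\widetilde Y$, and its nonzero fibers are copies of $\C$. Its zero fiber is an infinite chain of smooth rational curves $C_k$ with $C_k^2=-2$ and $C_k\cdot C_{k+1}=1$. In $U_k$ we have $C_k=\{x_k=0\}$ and $C_{k+1}=\{y_k=0\}$. The curve $\Gamma:=\C^*\times\{0\}\subset U_\infty$ is closed in $\widetilde Y$ and disjoint from the chain.

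Fix $0<\lambda<1$. The mapping $\gamma(z,w):=(\lambda z,zw)$ extends to an automorphism of $\widetilde Y$ with $\gamma(C_k)=C_{k+1}$ and $\gamma(\Gamma)=\Gamma$. The group which it generates acts freely and properly discontinuously, with compact quotient \cite{in,od}. Put $Y_m:=\widetilde Y/\langle\gamma^m\rangle$ for $m=1,2$.

The identity of $(\C^*)^2$ extends to an open embedding
$$\iota:\C^2\setminus\{0\}\longrightarrow U_0\cup U_\infty\subset\widetilde Y.$$
It is the identity into $U_\infty$ where $z\ne0$, and it is given by $(x_0,y_0)=(z/w,w)$ where $w\ne0$.

\begin{theorem}\label{thm_threefold}
There are a compact complex threefold $Z$ and $f\in\Oc_s(\C^2,Z)$ such that every holomorphic mapping $\PP^1\to Z$ is constant and $S(f)=\{0\}$.
\end{theorem}

\begin{proof}
The divisor $\Theta:=\Gamma+\sum_{k\text{ odd}}C_k$ is invariant under $\gamma^2$. It therefore defines a line bundle $L$ on $Y_2$, whose pull-back to $\widetilde Y$ is $\widetilde L=\Oc(\Theta)$. The degree of $\widetilde L$ on $C_k$ is $2$ for even $k$ and $-2$ for odd $k$. Let $L^\times$ and $\widetilde L^\times$ be the complements of the zero sections, and let $Z$ be the quotient of $L^\times$ by multiplication by $2$ in the fibers. Then $Z$ is a compact threefold, and $\widetilde L^\times\to Z$ is a covering.

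A holomorphic mapping $\PP^1\to Z$ lifts to $\widetilde L^\times$. Let $\psi:\PP^1\to\widetilde Y$ be the projection of the lift, so that $\psi^*\widetilde L$ is trivial. The function $z\circ\psi$ is constant, so $\psi$ takes its values in a copy of $\C$ or in a single curve $C_k$. Since $\widetilde L$ has nonzero degree on every $C_k$, the mapping $\psi$ is constant in both cases. The lift then takes its values in a fiber $\C^*$, so it is constant too.

Let $\sigma$ be the canonical section of $\widetilde L$. On $U_0\cup U_\infty$, the section $\sigma$ and the function $w$ have the same divisor, namely the restriction of $\Gamma+C_1$. Thus $\sigma/w$ is a nowhere vanishing section there. It defines a holomorphic mapping $\tau:U_0\cup U_\infty\to Z$ which lifts the projection to $Y_2$. Put $g:=\tau\circ\iota$. For $c\in\C$, the point $\iota(cw,w)$ has coordinates $(x_0,y_0)=(c,w)$. So $g$ extends holomorphically along the line $z=cw$, and the value at the origin lies over the image in $Y_2$ of $(c,0)\in C_1$. This image is not constant in $c$. Hence $g$ has no limit at $0$.

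The mapping $(s,t)\mapsto(st,s+t)$ is open, vanishes only at $0$, and sends both axes onto the line $z=0$. Therefore $f(s,t):=g(st,s+t)$ extends to a separately holomorphic mapping on $\C^2$ with $S(f)=\{0\}$.
\end{proof}

\begin{theorem}\label{thm_surface}
There are a compact complex surface $Z$ and $f\in\Oc_s(\C^2,Z)$ such that $S(f)$ is not discrete. In particular, $f$ is not meromorphic.
\end{theorem}

\begin{proof}
The points $q_k:=(\lambda^k,0)\in\Gamma$, $k\in\Z$, form one orbit of $\gamma$. Let $q\in Y_1$ be their image, and let $Z$ be the blow-up of $Y_1$ at $q$. The mapping $\Psi(s,t):=(s+t,(s-t)^2)$ is open and vanishes only at $0$. The only preimage of $q_k$ is $p_k:=(\lambda^k/2,\lambda^k/2)$. Put $S:=\{0\}\cup\{p_k:k\in\Z\}$. Then $\iota\circ\Psi$ induces a holomorphic mapping $f:\C^2\setminus S\to Z$.

Each horizontal or vertical line contains at most one point of $S$. On both lines through $p_k$, the mapping $\Psi$ is given by $\zeta\mapsto(\lambda^k+\zeta,\zeta^2)$, and this curve lifts holomorphically to the blow-up. On both lines through $0$, the mapping $\iota\circ\Psi$ is given by $(x_1,y_1)=(1,\zeta)$. It extends across $\zeta=0$, with a value which does not lie over $q$. Hence $f$ extends to a separately holomorphic mapping on $\C^2$.

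Since $\Psi$ is open, every point of the exceptional curve is a cluster value of $f$ at $p_k$. So $p_k\in S(f)$ for all $k$, and $S(f)=S$ because $S(f)$ is closed. The last assertion holds because the points of indeterminacy of a meromorphic mapping on $\C^2$ form a closed discrete set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{az} O. Alehyane, A. Zeriahi, Une nouvelle version du th\'eor\`eme d'extension de Hartogs pour les applications s\'epar\'ement holomorphes entre espaces analytiques, {\it Ann. Polon. Math.} {\bf 76} (2001), 245--278.

\bibitem{bt} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, {\it Acta Math.} {\bf 149} (1982), 1--40.

\bibitem{bl} Z. B{\l}ocki, Singular sets of separately analytic functions, {\it Ann. Polon. Math.} {\bf 56} (1992), 219--225.

\bibitem{ga} D. Gaier, {\it Lectures on Complex Approximation}, Birkh\"auser, 1987.

\bibitem{gz} P. M. Gauthier, E. S. Zeron, Hartogs' theorem on separate holomorphicity for projective spaces, {\it Canad. Math. Bull.} {\bf 52} (2009), 84--86; arXiv:math/0607503.

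\bibitem{ha} F. Hartogs, Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen, {\it Math. Ann.} {\bf 62} (1906), 1--88.

\bibitem{in} M. Inoue, New surfaces with no meromorphic functions, {\it Proc. Internat. Congress Math. (Vancouver, 1974)}, vol. 1, 423--426.

\bibitem{iv1} S. Ivashkovich, The Hartogs phenomenon for holomorphically convex K\"ahler manifolds, {\it Math. USSR-Izv.} {\bf 29} (1987), 225--232.

\bibitem{iv2} S. Ivashkovich, An example concerning extension and separate analyticity properties of meromorphic mappings, {\it Amer. J. Math.} {\bf 121} (1999), 97--130; numbering as in arXiv:math/9804009.

\bibitem{jp} M. Jarnicki, P. Pflug, {\it Separately Analytic Functions}, EMS Tracts in Mathematics {\bf 16}, 2011.

\bibitem{kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{hk} Le Mau Hai, Nguyen Van Khue, Hartogs spaces, spaces having the Forelli property and Hartogs holomorphic extension spaces, {\it Vietnam J. Math.} {\bf 33} (2005), 43--53.

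\bibitem{le} E. E. Levi, Studii sui punti singolari essenziali delle funzioni analitiche di due o pi\`u variabili complesse, {\it Ann. Mat. Pura Appl.} {\bf 17} (1910), 61--87.

\bibitem{na} R. Narasimhan, Imbedding of holomorphically complete complex spaces, {\it Amer. J. Math.} {\bf 82} (1960), 917--934.

\bibitem{ng} V.-A. Nguy\^en, Recent developments in the theory of separately holomorphic mappings, {\it Colloq. Math.} {\bf 117} (2009), 175--206.

\bibitem{od} T. Oda, {\it Torus Embeddings and Applications}, Tata Institute of Fundamental Research, 1978.

\bibitem{sr} J. Saint Raymond, Fonctions s\'epar\'ement analytiques, {\it Ann. Inst. Fourier} {\bf 40} (1990), 79--101.

\bibitem{sh1} B. Shiffman, Hartogs theorems for separately holomorphic mappings into complex spaces, {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 310} (1990), 89--94.

\bibitem{sh2} B. Shiffman, Separately meromorphic mappings into compact K\"ahler manifolds, in {\it Contributions to Complex Analysis and Analytic Geometry}, Vieweg, 1994, 243--250.

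\bibitem{si} J. Siciak, Singular sets of separately analytic functions, {\it Colloq. Math.} {\bf 60/61} (1990), 281--290.

\end{thebibliography}

\end{document}
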